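\documentclass{amsart}
\usepackage{amssymb}

\newcommand\x{\mathcal X}
\newcommand\xlm{\x_{\ell,m}}
\newcommand\Z{\mathbb Z}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Corners and Random Walks on Regular Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  Let $\mu_2$ be the spectral radius of the simple random walk on the
  surface group of genus $2$. We give a short proof of the estimate
  $\mu_2\ge0.6623$ of Bartholdi and Ceccherini-Silberstein, by
  following a positive superharmonic function once around a cell and
  once around a vertex. No cone types, path counting or computer are
  needed.

  The argument applies to every regular tessellation. In genus $2$ it
  even yields $\mu_2\ge0.66281$, which improves on Gou\"ezel's estimate
  and, with Nagnibeda's upper bound, determines five decimals of
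  $\mu_2$.
\end{abstract}
\maketitle

\section{Introduction}
For $\ell,m\ge3$, let $\xlm$ be the graph formed by the vertices and
edges of the regular tessellation in which $\ell$ copies of an $m$-gon
meet at each vertex, and let $\mu_{\ell,m}$ be the spectral radius of
its simple random walk. The most studied example is $\x_{8,8}$, the
Cayley graph of the surface group
$$J_2=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]\rangle$$
for these generators. We abbreviate $\mu_{8,8}$ to $\mu_2$.

The comparison with a regular tree made by Harry Kesten~\cite{kesten}
gives $\mu_2\ge\sqrt7/4=0.6614\ldots$, and the bound of William
Paschke~\cite{paschke} for transitive graphs with a cycle of given
length raises this to $0.6616$. Laurent Bartholdi and Tullio
Ceccherini-Silberstein~\cite{bcs} computed several growth series
attached to $\xlm$, and concluded their study with the theorem
\begin{equation}\label{eq:bcs}
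  \mu_2\ge0.6623.
\end{equation}
Their proof goes through the cone types of the graph, a context-free
grammar for a family of loops, a discriminant of degree $179$ and
Grigorchuk's cogrowth formula. A larger family of loops led
Bartholdi~\cite{cactus} to $0.662418$.

The simplest earlier proof of~\eqref{eq:bcs} known to us is due to
S\'ebastien Gou\"ezel~\cite{gouezel}. He builds test functions from
Cannon's classification of the vertices into types, finds the
asymptotic number of vertices of each type by Perron--Frobenius theory,
and solves numerically two $4\times4$ eigenvalue problems; the outcome
is $0.662477$. Finer types and a larger computer calculation give him
$0.662772$, the best earlier lower bound we know of. Megan Howarth and
Tatiana Nagnibeda~\cite{hn} have applied his method to triangle groups.

We prove~\eqref{eq:bcs} by a local argument, in which distances in the
graph play no role. We take a positive superharmonic function and
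attach to it a single extremal ratio. One summation along the boundary
of a cell, and one over the neighbours of a vertex, then give
$$\ell\mu_{\ell,m}\ge\inf_{0<t\le1}\Phi_{\ell,m}(t)$$
for an explicit rational function $\Phi_{\ell,m}$
(Theorem~\ref{thm:general}). A rough estimate of $\Phi_{8,8}$
proves~\eqref{eq:bcs}, and a more careful one, still by hand, proves
$$\mu_2\ge0.66281.$$
The growth series of~\cite{bcs} are not needed, and we do not recompute
them.

The description of the spectral radius by positive superharmonic
functions is classical~\cite[Section~7]{woess}; on surface groups it has
served, in one form or another, to obtain upper
bounds~\cite{bcch,zuk,nagnibeda}. The result closest to ours in form is
Paschke's. His bound is also a minimum over one parameter, and involves
the same solutions of a linear recursion along a cycle. It accounts for
one cycle through each vertex, whereas ours accounts for all $\ell$
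cells.

Section~\ref{sec:prelim} fixes notation and states what we use about the
graphs. Section~\ref{sec:comput} carries out the two summations, and
Section~\ref{sec:estimates} derives the numerical bounds.

\section{Preliminaries}\label{sec:prelim}
\subsection{The graphs $\xlm$}\label{subs:graphs}
The graph $\xlm$ is connected and $\ell$-regular, and each of its cells
is bounded by a closed path of length $m$. A \emph{corner at $v$} is a
triple $(x,v,x')$ of consecutive vertices on the boundary of a cell, read
in either direction. If the neighbours of $v$ are listed in cyclic order
as $x_i$, $i\in\Z/\ell\Z$, then the corners at $v$ are exactly the
triples $(x_i,v,x_{i\pm1})$. Nothing else about $\xlm$ will be used.

\subsection{Surface groups}
For $J_2$ these facts can be read directly from the presentation. The
cell boundaries are the closed paths spelling the relator, where
$[a,b]=aba^{-1}b^{-1}$. Two cyclically consecutive letters $s,s'$ of the
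relator give the corner $(vs^{-1},v,vs')$ and its reverse. The eight
resulting pairs $\{s^{-1},s'\}$ are the consecutive pairs in the cyclic
list
$$a_1,\ b_1^{-1},\ a_1^{-1},\ b_1,\ a_2,\ b_2^{-1},\ a_2^{-1},\ b_2.$$

\subsection{Random walks}
Write $x\sim v$ for adjacency, and let $Af(v)=\sum_{x\sim v}f(x)$ act on
the square-summable functions on the vertices. The Markov operator of
the simple random walk is $A/\ell$, so that $\ell\mu_{\ell,m}=\|A\|$.

Let $r>\|A\|$, and let $\delta_*$ be the indicator function of a base
point. The series $h=\sum_{n\ge0}r^{-n}A^n\delta_*$ converges in norm,
and $Ah=rh-r\delta_*$. Since the graph is connected, we have
\begin{equation}\label{eq:super}
  h(v)>0\quad\text{and}\quad\sum_{x\sim v}h(x)\le r\,h(v)
  \qquad\text{for every vertex }v.
\end{equation}

\section{Local Computations}\label{sec:comput}
Fix $r>\|A\|$ and a function $h$ satisfying~\eqref{eq:super}. The
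argument turns on the number
$$y=\sup\left\{\frac{h(x)+h(x')}{h(v)}:\ (x,v,x')\text{ is a corner}\right\},$$
the supremum being over all corners of the graph. By~\eqref{eq:super} we
have $y\le r$. Adding the inequalities $h(x)+h(x')\le y\,h(v)$ over the
$m$ vertices of one cell shows that $y\ge2$.

Define $s_0=0$, $s_1=1$ and $s_{k+1}=ys_k-s_{k-1}$. As $y\ge2$, induction
gives $s_{k+1}-s_k\ge1$. In particular $s_{m-1}\ge2$, and we may set
\begin{equation}\label{eq:cbeta}
  c=\frac{s_{m-2}}{s_{m-1}-1},\qquad\beta=\frac1{s_{m-1}}\in(0,1).
\end{equation}

\subsection{Around a cell}
The number $y$ bounds $h$ from above at the two ends of a corner. Going
the long way around the cell turns this into a bound from below.

\begin{lem}\label{lem:cell}
  Every corner $(x,v,x')$ satisfies
  $$h(x')-c\,h(v)\ge\beta\bigl(h(x)-c\,h(v)\bigr).$$
\end{lem}
\begin{proof}
  List the vertices of the cell in order as $v_0,\dots,v_{m-1}$, with
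  $v_0=v$, $v_1=x'$ and $v_{m-1}=x$, and put $h_i=h(v_i)$. By the
  definition of $y$,
  $$0\le\sum_{i=1}^{m-2}s_{m-1-i}\,(yh_i-h_{i-1}-h_{i+1})
  =s_{m-1}h_1-s_{m-2}h_0-h_{m-1},$$
  because the recursion cancels the terms in $h_2,\dots,h_{m-2}$.
  Substituting $s_{m-2}=c(s_{m-1}-1)$ gives
  $s_{m-1}(h_1-ch_0)\ge h_{m-1}-ch_0$.
\end{proof}

\subsection{Around a vertex}
Put $n=\lfloor\ell/2\rfloor$.

\begin{lem}\label{lem:vertex}
  We have $r\ge\ell c+(y-2c)(1+\beta+\dots+\beta^{n-1})$.
\end{lem}
\begin{proof}
  Take any corner $(x_0,v,x_1)$, continue the cyclic numbering $x_i$ of
  the neighbours of $v$, and put $d_i=h(x_i)/h(v)-c$.
  Lemma~\ref{lem:cell} says that $d_{i\pm1}\ge\beta d_i$. A full turn
  gives $d_i\ge\beta^\ell d_i$, so all the $d_i$ are non-negative.
  Moreover $d_{-j}\ge\beta^jd_0$ and $d_{1+j}\ge\beta^jd_1$ for
  $0\le j<n$, and these $2n$ indices are distinct modulo $\ell$. Hence,
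  by~\eqref{eq:super},
  $$r-\ell c\ge\sum_{i\in\Z/\ell\Z}d_i\ge(d_0+d_1)(1+\beta+\dots+\beta^{n-1}).$$
  The supremum of $d_0+d_1$ over all corners is $y-2c$.
\end{proof}

\subsection{The resulting bound}
Write $y=t+1/t$ with $0<t\le1$, so that~\eqref{eq:cbeta} defines $c$ and
$\beta$ as functions of $t$. Since $r>\|A\|$ was arbitrary,
Lemma~\ref{lem:vertex} proves the following.

\begin{thm}\label{thm:general}
  For all $\ell,m\ge3$ we have
  $\ell\mu_{\ell,m}\ge\inf_{0<t\le1}\Phi_{\ell,m}(t)$, where
  $$\Phi_{\ell,m}(t)=\ell c+(y-2c)\bigl(1+\beta+\dots+\beta^{\lfloor\ell/2\rfloor-1}\bigr).$$
\end{thm}

The recursion is solved by $s_k=(t^{-k}-t^k)/(t^{-1}-t)$ for $t<1$, and
by $s_k=k$ for $t=1$. In both cases $c=(t+t^{m-1})/(1+t^m)$, and
\begin{equation}\label{eq:closed}
  c-t=\frac{t^{m-1}(1-t^2)}{1+t^m},\quad
  y-2c=\frac{(1-t^2)(1-t^m)}{t(1+t^m)},\quad
  \beta\ge t^{m-2}(1-t^2).
\end{equation}

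\section{Estimates for the Spectral Radius}\label{sec:estimates}
\subsection{Upper estimates}
For comparison, we record the bound of Nagnibeda~\cite{nagnibeda}, which
improves on those of~\cite{bcch} and~\cite{zuk}:
\begin{equation}\label{eq:upper}
  \mu_2\le0.662816.
\end{equation}
It is used only in Remark~\ref{rem:digits}.

\subsection{Lower estimates}
By~\eqref{eq:closed} we have $c\ge t$ and $y\ge2c$. Therefore
$$\Phi_{\ell,m}(t)\ge y+(\ell-2)c\ge\frac1t+(\ell-1)t\ge2\sqrt{\ell-1},$$
which is Kesten's bound. The gain comes from the terms just discarded.

From now on $\ell=m=8$ and $\Phi=\Phi_{8,8}$. Dropping only the term in
$\beta^3$ leaves
$\Phi(t)\ge1/t+7t+6(c-t)+(y-2c)\beta(1+\beta)$. By~\eqref{eq:closed},
\begin{equation}\label{eq:phi}
  \Phi(t)\ge\frac1t+7t+t^5(1-t^2)\,Q,\qquad
  Q=\frac{6t^2+(1-t^2)(1-t^8)(1+\beta)}{1+t^8}>0.
\end{equation}
A rough estimate of the last term already gives~\eqref{eq:bcs}.

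\begin{thm}\label{thm:main}
  The simple random walk on $J_2$, with its standard generators, has
  spectral radius
  $$\mu_2\ge0.6624>0.6623.$$
\end{thm}
\begin{proof}
  By Theorem~\ref{thm:general}, it suffices to show that
  $\Phi(t)\ge5.2992=8\cdot0.6624$ on $(0,1]$. Since
  $$\frac1t+7t-5.3=\frac{(14t-5)(5t-2)}{10t},$$
  this follows from~\eqref{eq:phi} unless $5/14<t<2/5$. In that interval
  $t^5>0.0058$, $1-t^2>0.84$ and $t^8<0.001$, and
  $$Q\ge(1+5t^2)\,\frac{1-t^8}{1+t^8}>1.63\cdot0.99>1.6.$$
  Thus $\Phi(t)>2\sqrt7+0.0058\cdot0.84\cdot1.6>5.2915+0.0077=5.2992$.
\end{proof}

This completes the proof of~\eqref{eq:bcs}. Bounding the same term by a
tangent line, instead of a constant, gives more.

\begin{thm}\label{thm:sharp}
  We have $\mu_2\ge0.66281$.
\end{thm}
\begin{proof}
  We show that $\Phi(t)\ge5.30248=8\cdot0.66281$ on $(0,1]$. If
  $t^2\ge1/5$, then $1/t+7t\ge12/\sqrt5>5.36$. So assume $t^2<1/5$.
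  By~\eqref{eq:closed},
  $$(1-t^2)(1-t^8)\beta\ge(1-t^2)^2(1-t^8)\,t^6\ge0.6\,t^6\ge3t^8.$$
  The numerator of $Q$ is therefore at least
  $1+5t^2+2t^8\ge(1+5t^2)(1+t^8)$. Hence $Q\ge1+5t^2$, and
  $$\Phi(t)\ge\frac1t+7t+p(t),\qquad
  p(t)=t^5(1-t^2)(1+5t^2)=t^5+4t^7-5t^9.$$
  In our range $p''(t)=t^3(20+168t^2-360t^4)$ is positive, so $p$ lies
  above its tangent at $3/8$:
  $$p(t)\ge\frac{2670003\,t-819153}{2^{24}}\ge0.15914\,t-0.04883.$$
  The inequality between the arithmetic and geometric means now gives
  \[\Phi(t)\ge2\sqrt{7.15914}-0.04883>5.35131-0.04883=5.30248.\qedhere\]
\end{proof}

\begin{remark}\label{rem:digits}
  Theorem~\ref{thm:sharp} and~\eqref{eq:upper} together show that
  $$\mu_2=0.66281\ldots$$
  This agrees with the value $0.662812\ldots$ that Gou\"ezel obtained,
  non-rigorously, by extrapolating the first return
  probabilities~\cite{gouezel}.
\end{remark}

\end{document}
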